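# The classification of four-valued Niho decimations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2006 Dobbertin, Felke, Helleseth and Rosendahl found a family of binary Niho decimations with four-valued cross-correlation, and conjectured that there are no others. We prove this conjecture for every field size. We also show that in odd characteristic the only four-valued Niho decimation, up to equivalence, is Helleseth's decimation $2p^m-1$. In the binary case, a four-valued spectrum turns the unit circle into a Steiner system embedded in projective space. We identify this system by means of a vector bundle attached to a line arrangement.

## 1. Introduction

Let $q=p^m$ and $n=q+1$. Let $\alpha$ be a primitive element of $\mathbb F_{q^2}$, and let $\mathrm{Tr}$ be the absolute trace. A (normalized) *Niho decimation* is an integer
$$d=s(q-1)+1\quad\text{with}\quad \gcd(d,q^2-1)=1 .$$
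The gcd condition is equivalent to $\gcd(2s-1,n)=1$. The cross-correlation of the $m$-sequence $\mathrm{Tr}(\alpha^t)$ with its $d$-decimation is
$$C_d(\tau)=\sum_{t=0}^{q^2-2}\exp\!\Big(\frac{2\pi i}{p}\,\mathrm{Tr}(\alpha^{t+\tau}-\alpha^{dt})\Big).$$
Its set of values is unchanged when $d$ is multiplied by $p$ or inverted modulo $q^2-1$. Decimations related by these operations are called equivalent. In particular, $s$ may be replaced by $1-s$ or by $s/(2s-1)$ modulo $n$.

### Previous results

For $s\equiv0,1$ the function $C_d$ is two-valued. Otherwise it takes at least four values, by Charpin [3] for $p=2$ and by Helleseth, Lahtonen and Rosendahl [8] in general. Two families are known to attain this minimum.

* For $p=2$, Dobbertin, Felke, Helleseth and Rosendahl [5] proved that $C_d$ is four-valued if $s\equiv 2^r(2^r\pm1)^{-1}\pmod n$ and $v_2(r)<v_2(m)$. Here $v_2$ is the 2-adic valuation. This family contains the earlier examples of Niho, Helleseth and others.
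* For odd $p$, Helleseth [6] proved that $C_d$ is four-valued if $s=2$ and $q\not\equiv2\pmod3$.

The authors of [5] conjectured that their family contains every four-valued binary Niho decimation. This is Open Problem 3 in the survey of Helleseth and Li [7].

The best general result we know of is due to Ranto and Rosendahl [13]. They showed that the four values of $C_d+1$ must be $-q,0,q,Qq$, where $Q=2$ if $p$ is odd, and $Q=2^j$ with $2j\mid m$ if $p=2$. This determines the possible values but not the decimations. The binary case $Q=2$ corresponds to arcs in $\mathrm{PG}(3,q)$. These were classified by Casse and Glynn [2], and their monomial models by Chen, Huang and Wu [4]. Those results do not apply when $Q\ge4$. Recent work such as [18, 20] determines the distribution for particular values of $s$.

### New results

**Theorem 1.** *A Niho decimation $d=s(q-1)+1$ has four-valued cross-correlation if and only if one of the following holds.*

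*(a) $p=2$ and $s\equiv2^r(2^r\pm1)^{-1}\pmod{q+1}$ for some $r\ge1$ with $v_2(r)<v_2(m)$.*

*(b) $p$ is odd, $q\not\equiv 2\pmod 3$, and $s\equiv 2,\,-1,\,2/3$ or $1/3\pmod{q+1}$.*

The four decimations in (b) are equivalent. So the "if" direction is [5, 6], and we prove "only if". Part (a) is the conjecture of [5]. It rests on two geometric theorems, which assume no cyclic symmetry.

**Theorem 2.** *Let $q$ and $Q$ be powers of $2$ with $2\le Q<q$. Let $f$ be a permutation of $\mathrm{PG}(1,q)$. Suppose that every element of $\mathrm{PGL}_2(q)$ that agrees with $f$ at three or more points agrees with it at exactly $Q+1$ points. Then $f\in\mathrm{P\Gamma L}_2(q)$.*

The case $Q=2$ is essentially the Casse–Glynn theorem. The new cases, $Q\geq4$, follow from the next result.

**Theorem 3.** *Let $q$ and $Q$ be powers of $2$ with $4\le Q<q$. Let $S$ be a set of $q$ points of $\mathrm{PG}(2,q)$ that meets every line in $0$, $1$ or $Q$ points. Then $\mathbb F_Q\subset\mathbb F_q$. Moreover, fewer than $q/(8Q)$ of the $Q$-secants through any given point of $S$ meet $S$ in a set that is not contained in an $\mathbb F_Q$-subline.*

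### Method

Like Xia, Li, Zeng and Helleseth [19], we transfer the correlation problem to the unit circle by Niho's theorem. They then compute the spectrum from power moments, by counting short linear dependencies among points of the circle. Our problem runs in the opposite direction: a four-valued spectrum prescribes the pattern of dependencies, and we recover the decimation from that pattern.

For the recovery we use Frobenius twists of Ziegler's multiarrangement modules [21]. Lemma 5 combines a local-to-global computation of the kind in [1] with Schwarzenberger's Riemann–Roch argument [15]. Its use here was suggested by Panov's proof [11] of inequalities for complex line arrangements through the stability of parabolic bundles.

Extracting Frobenius roots from vanishing Wronskians is in the tradition of Rédei [14]. Related tools appear in Sziklai's recent work on small blocking sets [17]. Our sets are not assumed to be blocking sets or to determine few directions, and we do not use that work.

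Section 2 deduces Theorem 1 from Theorem 2. Section 3 deduces Theorem 2 from Theorem 3. Sections 4–6 prove Theorem 3.

## 2. From the spectrum to the unit circle

Write $\bar a=a^q$ and $U=\{z\in\mathbb F_{q^2}:z\bar z=1\}$. For $a\in\mathbb F_{q^2}$, let $Z(a)$ be the number of $z\in U$ with
$$z^{2s-1}-az^s-\bar az^{s-1}+1=0.\tag{1}$$
Note that $Z(0)=1$. Niho's theorem ([10]; see [7, Lemma 4]) states that
$$C_d(\tau)+1=q\,(Z(\alpha^\tau)-1).$$

More generally, for $(a,b)\ne(0,0)$, the number of $z\in U$ with
$$bz^{2s-1}-az^s-\bar az^{s-1}+\bar b=0\tag{2}$$
is a value of $Z$. Indeed, if $b=0$ there is exactly one root. If $b\ne0$, choose $u\in U$ with $u^{2s-1}=\bar b/b$. Replacing $z$ by $uz$ and dividing by $\bar b$ gives (1) with parameter $au^s/\bar b$.

Put $d_1=\gcd(s,n)$ and $d_2=\gcd(s-1,n)$. The first three power moments, summed over $a\in\mathbb F_{q^2}$, are
$$\sum(Z-1)=q,\qquad \sum(Z-1)^2=q^2,\qquad \sum(Z-1)^3=q\Big(q+\sum_{i=1}^2(d_i-1)(d_i-2)\Big).\tag{3}$$
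These follow from the standard identities [7, Lemma 3], because the last bracket is the number of solutions of $x^d+(1-x)^d=1$ in $\mathbb F_{q^2}$ (see [12], and also [9]).

The next lemma is essentially the result of Ranto and Rosendahl. We include a short proof.

**Lemma 4.** *Suppose that $C_d$ is four-valued. If $p$ is odd, then $\{d_1,d_2\}=\{1,2\}$ and the values of $Z$ are $0,1,2,3$. If $p=2$, then $d_1=d_2=1$ and the values of $Z$ are $0,1,2,Q+1$, where $Q$ is a power of $2$ with $2\le Q<q$.*

*Proof.* The value $0$ occurs, since otherwise the first two moments would force $Z(a)=1$ for all but one $a$. The value $1$ occurs at some $a\neq0$, since $q^2$ is not a sum of $q^2-1$ nonzero squares. In particular, $Z$ has exactly four values on $\mathbb F_{q^2}$.

For $a\in U$, the left side of (1) equals $(z^s-\bar a)(z^{s-1}-a)$. A common root of the two factors in $U$ satisfies $z^{2s-1}=1$, so $z=a=1$. Hence $Z(1)=d_1+d_2-1$, and
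$$Z(a)=d_1\mathbf 1_{a\in U^{d_1}}+d_2\mathbf 1_{a\in U^{d_2}}\qquad(a\in U\setminus\{1\}),$$
where $U^{i}$ is the group of $i$-th powers. If the coprime integers $d_1,d_2$ both exceeded $1$, we would get five values $0,1,d_1,d_2,d_1+d_2-1$.

So $\{d_1,d_2\}=\{1,\delta\}$, and $\delta<n$ because $s\not\equiv0,1$. Both $\delta$ and $\delta+1$ are values of $Z$. If $\delta\ge3$, the values are $0,1,\delta,\delta+1$, and (3) gives the contradiction
$$0<\sum Z(Z-1)(Z-\delta)=q(\delta-3)(\delta-n)\le0 .$$
Thus $\delta\le2$. If $p$ is odd, then $n$ is even, so $\delta=2$ and we are done.

If $p=2$, then $\delta=1$, and the values are $0,1,2,Q+1$ for some integer $Q\ge2$. For $a\in\mathbb F_q$, the roots of (1) in $U$ include $1$ and are permuted by $z\mapsto 1/z$. So $Z(a)$ is odd, and $Z(a)-1\in\{0,Q\}$. Each of the $q$ elements of $U\setminus\{1\}$ is a root for exactly one $a\in\mathbb F_q$, namely $a=(z^{2s-1}+1)/(z^s+z^{s-1})$. Hence $Q\mid q$. Finally $Q<q$, because the four monomials in (1) are distinct characters of $U$ and so are linearly independent. ∎

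### Proof of Theorem 1(a), assuming Theorem 2

Let $p=2$ and let $C_d$ be four-valued. By Lemma 4, $e=s/(s-1)$ is a unit modulo $n$. So $f(w)=w^e$ permutes $U$.

Identify $\mathrm{PG}(1,q)$ with $U$ by $x\mapsto(x+\gamma)/(x+\bar\gamma)$, where $\gamma\in\mathbb F_{q^2}\setminus\mathbb F_q$. The elements of $\mathrm{PGL}_2(q)$ become the maps
$$\mu(w)=\frac{\bar aw+\bar b}{bw+a},\qquad a\bar a\ne b\bar b,$$
and those of $\mathrm{P\Gamma L}_2(q)$ become the maps $w\mapsto\mu(w^{2^r})$ with $r\ge1$.

With $w=z^{s-1}$, the equation $f(w)=\mu(w)$ is exactly (2). By Lemma 4, $f$ satisfies the hypothesis of Theorem 2. Hence $w^e=\mu(w^{2^r})$ on $U$ for some $\mu$ and $r$.

Put $e'=e2^{-r}$ modulo $n$. Then $bw^{e'+1}+aw^{e'}+\bar aw+\bar b$ vanishes on $U$. By independence of characters, the exponents $0,1,e',e'+1$ are not distinct modulo $n$. So $e'\equiv\pm1$, that is, $e\equiv\pm2^r$. Therefore
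$$s\equiv \frac e{e-1}\equiv\frac{2^r}{2^r\mp1}\pmod n .$$

Both $e-1=1/(s-1)$ and $e+1=(2s-1)/(s-1)$ are units, so $\gcd(2^{2r}-1,n)=1$. If $v_2(r)\ge v_2(m)$, then $2^{\gcd(r,m)}+1$ would divide both $2^{2r}-1$ and $n$. Hence $v_2(r)<v_2(m)$. ∎

### Proof of Theorem 1(b)

Let $p$ be odd and let $C_d$ be four-valued. Replacing $s$ by $1-s$ if necessary, assume $d_1=2$ and $d_2=1$. If $q=3$, this already gives $s\equiv2$. So let $q\ge5$.

The vectors $(x,x^d)\in\mathbb F_{q^2}^2\cong\mathbb F_q^4$ with $x\neq0$ define $q+1$ points of $\mathrm{PG}(3,q)$. Over $\mathbb F_{q^2}$ they have coordinates
$$(x^{qd}:x:x^q:x^d)=(1:z^{s-1}:z^s:z^{2s-1}),\qquad z=x^{q-1}\in U.$$
In these coordinates the planes of $\mathrm{PG}(3,q)$ give the equations (2). By Lemma 4, no four of the points are coplanar.

Segre [16] proved that, for odd $q\ge5$, such a set of $q+1$ points is a twisted cubic. It therefore lies on three independent quadrics. So the ten quadratic monomials in the coordinates give at most seven distinct characters of $U$. After division by $z^{2s-1}$, their exponents are
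$$0,\quad \pm s,\quad\pm1,\quad\pm(s-1),\quad\pm(2s-1)\pmod n.$$
Since $n\geq 6$ is even and $d_1=2$, the first three are distinct even residues. The other six are units, so two of the last three pairs coincide. As $2s\not\equiv0$ and $2(s-1)\not\equiv0$, this forces $s\equiv2$ or $3s\equiv2$.

In the first case $2s-1=3$ is a unit modulo $n$. In the second, $3\mid n$ is impossible. So $q\not\equiv2\pmod3$. ∎

## 3. Proof of Theorem 2, assuming Theorem 3

The hypothesis and the conclusion are preserved when $f$ is composed with projectivities on either side.

Call a set of $Q+1$ points on which $f$ agrees with a projectivity a *block*. Any three points lie in exactly one block. If $f(\infty)=\infty$, the graph
$$S=\{(z,f(z)):z\in\mathbb F_q\}$$
meets every line in $0$, $1$ or $Q$ points. Its $Q$-secants correspond, by projection to the first coordinate, to the blocks through $\infty$.

### The case $Q=2$

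If $q=4$, then $\mathrm{P\Gamma L}_2(4)$ is the full symmetric group. So let $q\ge8$.

Regard the graph of $f$ as a subset $\mathcal K$ of the quadric $\mathrm{PG}(1,q)^2\subset\mathrm{PG}(3,q)$. No four points of $\mathcal K$ are coplanar. By the Casse–Glynn theorem [2], some projectivity $\pi$ maps $\mathcal K$ to
$$\{(1:z:z^{2^h}:z^{2^h+1}):z\in\mathbb F_q\}\cup\{(0:0:0:1)\}$$
for some $h$. This is the graph of a field automorphism on the same quadric.

Project $\mathcal K$ from one of its points $P$. After normalization, the other points give $S$, and the two lines of the quadric through $P$ give the horizontal and vertical directions. Together these form a hyperoval. Every other point of the plane lies on $(q+2)/2>2$ secants of the hyperoval, and hence on a secant of $S$.

Thus the two lines of the quadric through $P$ are the only lines through $P$ that lie in no plane spanned by $P$ and two other points of $\mathcal K$. The same holds for $\pi(\mathcal K)$. These lines cover the quadric, so $\pi$ preserves it. Therefore $\pi$ acts by a projectivity on each factor, possibly interchanging the factors, and $f\in\mathrm{P\Gamma L}_2(q)$.

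### The case $Q\ge4$

**Step 1: most sublines are blocks.** Fix distinct points $x,y$. Normalize so that $x=f(x)=\infty$, and apply Theorem 3. Fewer than $q/(8Q)$ blocks $B$ through $x,y$ are such that $B\setminus\{x\}$ lies in no $\mathbb F_Q$-subline. The same holds with $x$ and $y$ interchanged.

If both $B\setminus\{x\}$ and $B\setminus\{y\}$ lie in sublines, these sublines share $Q-1\ge3$ points. They then coincide, and $B$ is a subline. Through $x,y$ there are exactly $(q-1)/(Q-1)$ blocks and equally many sublines. Hence *fewer than $q/(4Q)$ sublines through $x,y$ fail to be blocks.*

**Step 2: if $f$ fixes $0$ and $\infty$, then $f$ is additive.** The argument is a self-correction argument, as in linearity testing. View $\mathbb F_q$ as an affine space over $\mathbb F_Q$. Its lines, with $\infty$ added, are the sublines through $\infty$. Call a line *good* if this subline is a block. On a good line, $f$ is $\mathbb F_Q$-affine.

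Let $y_0,y_1$ be distinct points of an arbitrary line $L$. Let $y_2=y_0+\lambda(y_1-y_0)$ with $\lambda\in\mathbb F_Q\setminus\{0,1\}$. Choose $\kappa\in\mathbb F_Q\setminus\{0,1,\lambda\}$. For $z\notin L$ put $z'=y_0+\kappa(z-y_0)$. The map $z\mapsto z'$ permutes the complement of $L$.

By Step 1, the number of $z\notin L$ for which one of the lines $y_0z$, $y_1z$, $y_2z'$ is not good is less than
$$3\cdot\frac q{4Q}\,(Q-1)<\frac{3q}4\le q-Q .$$
The last inequality holds because $q\geq Q^2\geq 4Q$. So there is a $z$ for which all three lines are good.

Let $g$ be the $\mathbb F_Q$-affine map on the plane $y_0y_1z$ that agrees with $f$ at $y_0,y_1,z$. Then $f=g$ on $y_0z$ and on $y_1z$. Since $\kappa\notin\{0,1,\lambda\}$, the line $y_2z'$ meets these two lines in distinct points. So $f=g$ on $y_2z'$, and in particular at $y_2$.

We have shown that
$$f((1-\lambda)y_0+\lambda y_1)=(1-\lambda)f(y_0)+\lambda f(y_1)$$
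for all $y_0,y_1\in\mathbb F_q$ and $\lambda\in\mathbb F_Q$. Taking $y_0=0$ shows that $f$ is $\mathbb F_Q$-homogeneous. Taking any $\lambda\ne0,1$ then shows that $f$ is additive.

**Step 3: Hua's argument.** Normalize $f$ to fix $0,1,\infty$. By Step 2, both $f$ and $\tilde f(x)=1/f(1/x)$ are additive. For distinct nonzero $x,y$, apply $\tilde f$ to the identity
$$\frac1x+\frac1{x+y}=\frac1{x+x^2/y}.$$
This gives $f(x^2/y)=f(x)^2/f(y)$, which also holds trivially for $x=y$. Taking $y=1$ gives $f(x^2)=f(x)^2$. Every element of $\mathbb F_q$ is a square, so $f$ is multiplicative. Hence $f$ is a field automorphism. ∎

## 4. A vector bundle attached to the dual arrangement

It remains to prove Theorem 3. From now on we work over an algebraic closure $\Bbbk$ of $\mathbb F_q$, in characteristic $2$.

Dualize $S$ to an arrangement $\mathcal A$ of $q$ lines in $\mathbb P^2$. We identify each line with a defining form $\ell=\sum\ell_iX_i$, where $\ell_i\in\mathbb F_q$. Call the intersection points of the lines *vertices*. Each vertex lies on exactly $Q$ lines. So each line contains
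$$N=\frac{q-1}{Q-1}$$
vertices, and there are $qN/Q$ vertices in all. Since $N$ is an integer, $q$ is a power of $Q$. Thus $\mathbb F_Q\subset \mathbb F_q$ and $q\ge Q^2$.

Call a vertex *bad* if some four lines through it have cross-ratio outside $\mathbb F_Q$. We must show that each line of $\mathcal A$ contains fewer than $q/(8Q)$ bad vertices.

### The bundle

A *triple* $\Psi=(\Psi_0,\Psi_1,\Psi_2)$ consists of three forms of the same degree in $\Bbbk[X_0,X_1,X_2]$. Powers of triples are taken entrywise, and $X=(X_0,X_1,X_2)$.

Let $\sigma\ge2$ be a power of $2$, and put $\ell^{[\sigma]}(\Psi)=\sum\ell_i^\sigma\Psi_i$. Then
$$\ell^{[\sigma]}(X^\sigma)=\ell^\sigma,\qquad \ell^{[2\sigma]}(\Psi^2)=\big(\ell^{[\sigma]}(\Psi)\big)^2,\qquad \ell^{[q]}(\Psi)=\sum\ell_i\Psi_i .$$

Let $\mathcal T$ be the cokernel of $X^\sigma:\mathcal O(-\sigma)\to\mathcal O^3$. It is a vector bundle of rank two with determinant $\mathcal O(\sigma)$. The global sections of $\mathcal T(i)$ are the triples of degree $i$, modulo multiples of $X^\sigma$.

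For $1\le\nu\le\sigma$, each $\ell^{[\sigma]}$ induces a surjection $\mathcal T\to\mathcal O/(\ell^\nu)$. Define
$$\mathcal F=\ker\Big(\mathcal T\longrightarrow\bigoplus_{\ell\in\mathcal A}\mathcal O/(\ell^\nu)\Big),\qquad c=\nu q-\sigma .\tag{4}$$
The target has no nonzero subsheaf with finite support. So $\mathcal F$ is reflexive, and hence locally free of rank two. The map is surjective away from the vertices, so $\det\mathcal F=\mathcal O(-c)$.

A *$(\sigma,\nu)$-section of degree $i$* is a nonzero global section of $\mathcal F(i)$. It is represented by a triple $\Psi$ of degree $i$, not a multiple of $X^\sigma$, such that
$$\ell^\nu\mid\ell^{[\sigma]}(\Psi)\qquad\text{for all }\ell\in\mathcal A .$$
These definitions are compatible with a coordinate change $(g_{ij})$, provided triples are transformed by $(g_{ij}^\sigma)$.

### Local exponents

Move a vertex $P$ to $(0:0:1)$ by a coordinate change over $\mathbb F_q$, and use affine coordinates $x,y$. Near $P$, the bundle $\mathcal T$ is trivialized by
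$$(A,B)=(\Psi_0+x^\sigma\Psi_2,\ \Psi_1+y^\sigma\Psi_2).$$
The map in (4) becomes the graded map
$$\Bbbk[x,y]^2\to\bigoplus_{\ell\ni P}\Bbbk[x,y]/(\ell^\nu),\qquad (A,B)\mapsto(\ell_0^\sigma A+\ell_1^\sigma B)_\ell .$$
Its kernel $M_P$ is graded and reflexive, hence free of rank two. Let $a_P\le b_P$ be the degrees of a homogeneous basis of $M_P$.

The coordinates $A,B$ of any local section of $\mathcal F$ vanish to order at least $a_P$ at $P$. Also $a_P\ge1$, because the conditions from any two lines through $P$ already force $A(P)=B(P)=0$.

The cokernel of the graded map has finite length, and its Hilbert series is
$$\frac{Q(1-T^\nu)-2+T^{a_P}+T^{b_P}}{(1-T)^2}.$$
Expanding the numerator at $T=1$ gives
$$a_P+b_P=Q\nu,\qquad \text{length}=\binom Q2\nu^2-a_Pb_P .\tag{5}$$

**Lemma 5.** *Put $\Pi=\sum_Pa_Pb_P-\sigma c$, and let $k$ be the least degree of a $(\sigma,\nu)$-section. Then $k(c-k)\le\Pi$. If $\Pi<c^2/4$, then also $k<c/2$.*

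*Proof.* Write $h(i)=\chi(\mathcal O(i))=(i+1)(i+2)/2$. Any two lines meet in one vertex, so (4) and (5) give
$$\begin{aligned}\chi(\mathcal F(i))&=3h(i)-h(i-\sigma)-q\big(h(i)-h(i-\nu)\big)+\binom q2\nu^2-\sum_Pa_Pb_P\\&=\Big(i+\frac{3-c}2\Big)^2-\frac14+\frac{c^2}4-\Pi .\end{aligned}$$
The integer $c$ is even, and $\chi(\mathcal F(c/2-1))=c^2/4-\Pi$.

Suppose this number is positive. Then $H^0$ or $H^2$ of $\mathcal F(c/2-1)$ is nonzero. Since $\mathcal F^\vee\cong\mathcal F(c)$, Serre duality shows that this $H^2$ is dual to $H^0(\mathcal F(c/2-2))$. In either case $k<c/2$.

For the first assertion, a nonzero section of $\mathcal F(k)$ has a finite zero scheme $W$, by the minimality of $k$. It gives an exact sequence
$$0\to\mathcal O(-k)\to\mathcal F\to\mathcal I_W(k-c)\to0 .$$
Hence
$$c^2/4-\Pi\le h(c/2-1-k)+h(k-c/2-1)=(c/2-k)^2,$$
which says that $k(c-k)\le\Pi$. ∎

**Lemma 6.** *Let $\nu=1$, and let $\Psi$ be a $(\sigma,1)$-section of least degree $k$, regarded as a section of $\mathcal T(k)$. Let $\ell\in\mathcal A$.*

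*(i) If $\Psi$ does not vanish identically on $\ell$, then $\sum_{P\in\ell}a_P\le k+\sigma$.*

*(ii) If $\Psi$ vanishes identically on $\ell$, then $\sum_{P\in\ell}a_P<k+N$ and $k>N$. This happens for at most $k$ lines.*

*Proof.* (i) The restriction $\Psi|_\ell$ is a nonzero section of the kernel of $\ell^{[\sigma]}:\mathcal T(k)|_\ell\to\mathcal O_\ell(k)$. This kernel is a line subbundle of degree $k+\sigma$. The section vanishes to order at least $a_P$ at each vertex $P\in\ell$.

(ii) The section $\Psi/\ell$ of $\mathcal T(k-1)$ satisfies the condition of every line other than $\ell$. By minimality it fails the condition of $\ell$. So $\ell^{[\sigma]}(\Psi/\ell)$ is a nonzero section of $\mathcal O_\ell(k-1)$.

This section vanishes to order at least $a_P-1$ at each vertex $P\in\ell$, so $\sum_{P\in\ell}(a_P-1)\le k-1$. It also vanishes at every such $P$, because $\Psi/\ell$ satisfies the conditions of two other lines through $P$. So $N\le k-1$.

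Finally, $\Psi$ cannot be divisible by more than $k$ lines, since $H^0(\mathcal T(i))=0$ for $i<0$. ∎

For $\sigma=q/Q$ and $\nu=1$ we record three facts. There are $\sigma N$ vertices. We have
$$\sigma<N<\frac{Q}{Q-1}\,\sigma .\tag{6}$$
With $K=k+\sigma$, the inequality $k(c-k)\le\Pi$ becomes
$$qK-K^2+\sigma k\le\sum_Pa_P(Q-a_P).\tag{7}$$

## 5. A section of small degree

**Proposition 7.** *There is a $(q/Q,1)$-section of degree less than $q/Q$.*

### Proof for $Q\ge8$

Take $\sigma=q/Q$ and $\nu=1$, so that $c=(Q-1)\sigma$. Let $k$ be the least degree of a section, and put $K=k+\sigma$. By (6),
$$4\sum_Pa_Pb_P\le\sigma NQ^2<\frac{Q^3}{Q-1}\sigma^2<(Q-1)(Q+3)\sigma^2=c^2+4\sigma c .$$
So $\Pi<c^2/4$, and Lemma 5 gives $k<(Q-1)\sigma/2$.

Summing Lemma 6 over all lines gives
$$Q\sum_Pa_P\le qK+k(N-\sigma).$$
Put $\rho=K/N$. Since $2K<q+\sigma\le q-1+N=QN$, we have $0\le Q-2\rho\le Q$. The inequality $a(Q-a)\le(Q-2\rho)a+\rho^2$ holds for all real $a$. Therefore
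$$\sum_Pa_P(Q-a_P)\le(Q-2\rho)\sigma K+k(N-\sigma)+\sigma N\rho^2=qK-\frac\sigma NK^2+k(N-\sigma).$$
Together with (7), this yields $K^2(1-\sigma/N)\ge k(2\sigma-N)$.

By (6), $1-\sigma/N<1/Q$ and $2\sigma-N>\sigma(Q-2)/(Q-1)$. So $\xi=k/\sigma$ satisfies
$$(1+\xi)^2>\frac{Q(Q-2)}{Q-1}\,\xi .$$
If $1\le\xi<(Q-1)/2$, then
$$\frac{(1+\xi)^2}{\xi}\le\xi+3<\frac{Q+5}2<\frac{Q(Q-2)}{Q-1},$$
because $Q\ge8$. This is a contradiction, so $\xi<1$. ∎

### Wronskians

For $Q=4$ the preceding estimates fail. Instead we start from a $(q,3)$-section and take square roots twice.

For $u\in\Bbbk^3$, let $\partial_u=\sum u_i\,\partial/\partial X_i$, and define
$$\omega^\sigma_u(\Psi)=\det(X^\sigma,\Psi,\partial_u\Psi).$$
This is a form of degree $\sigma+2\deg\Psi-1$. For any form $g$ we have $\omega_u^\sigma(g\Psi)=g^2\omega_u^\sigma(\Psi)$. We write $\omega^\sigma(\Psi)=0$ if $\omega^\sigma_u(\Psi)=0$ for all $u$.

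**Lemma 8.** *Let $\Psi$ be a nonzero triple, and let $\sigma\ge4$ be a power of $2$.*

*(i) If $\ell^2\mid\ell^{[\sigma]}(\Psi)$, then $\ell^2\mid\omega_u^\sigma(\Psi)$ for all $u$.*

*(ii) If $\ell^3\mid\ell^{[\sigma]}(\Psi)$ and $\ell(u)=0$, then $\ell^3\mid\omega_u^\sigma(\Psi)$.*

*(iii) If $\deg\Psi<\sigma$ and $\omega^\sigma(\Psi)=0$, then $\Psi=g\,\Xi^2$, where $\Xi$ is a triple and $g$ is the gcd of the entries of $\Psi$.*

*Proof.* We have $\partial_u(\ell^2)=0$ for all $u$, and $\partial_u(\ell^3)=0$ if $\ell(u)=0$. So in (i) and (ii), the nonzero constant functional $\ell^{[\sigma]}$ sends each column of the determinant to a multiple of $\ell^2$ or $\ell^3$, respectively. This proves (i) and (ii).

For (iii), divide by $g$ and assume that the entries of $\Psi$ are coprime, of degree $k<\sigma$. Suppose that the image of $\Psi$ in $\mathcal T(k)$ vanished on an irreducible curve. On that curve, $\Psi$ would be $X^\sigma$ times a section of $\mathcal O(k-\sigma)$, and hence zero. This contradicts coprimality. So the image of $\Psi$ has only finitely many zeros.

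The hypothesis says that $\Psi\wedge\partial_u\Psi=0$ in $(\det\mathcal T)(2k-1)$. Hence, in $\mathcal T(k-1)$, the section $\partial_u\Psi$ equals $\Psi$ times a section of $\mathcal O(-1)$ defined outside a finite set. Such a section extends to $\mathbb P^2$ and is zero.

Thus $\partial_u\Psi$ is a multiple of $X^\sigma$. Its degree is less than $\sigma$, so it is zero. A polynomial over $\Bbbk$ with vanishing partial derivatives is a square. ∎

### Proof of Proposition 7 for $Q=4$

**Step 1: there is a $(q,3)$-section $\Phi$ of degree $D<3q/4$.**

For $(\sigma,\nu)=(q,3)$, the module $M_P$ is defined by the four conditions
$$(\ell_0x+\ell_1y)^3\mid \ell_0A+\ell_1B.$$
No Frobenius twist remains in these conditions. So $a_P$ and $b_P$ are unchanged if we move the four lines by any element of $\mathrm{GL}_2(\Bbbk)$.

The points $0,1,\lambda,\lambda+1$, suitably ordered, have cross-ratio $\lambda^2$. We may therefore take the lines to be $x=\theta y$ with $\theta\in\{0,1,\lambda,\lambda+1\}$. These four values are the roots of an additive polynomial
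$$L(T)=T^4+\varepsilon T^2+\eta T,\qquad \eta\ne0.$$
Put $B=\eta^2+\varepsilon L$ and $A=TB+\eta L$. Substituting $T=\theta+t$ gives
$$A+\theta B=tB+\eta L=\varepsilon^2t^3+\eta t^4+\varepsilon t^5 .$$
Homogenizing $(A,B)$, with $T=x/y$, gives a nonzero element of $M_P$ of degree $5$. So $a_P\le5$. Since $a_P+b_P=12$, we get $a_Pb_P\le35$.

There are $q(q-1)/12$ vertices, and $c=2q$. Hence
$$\Pi<\frac{35}{12}q^2-2q^2=\frac{11}{12}q^2<\frac{c^2}4.$$
By Lemma 5, the least degree $D$ satisfies $D<q$ and $(q-D)^2>q^2/12$. So $D<3q/4$.

**Step 2: the case $\omega^q(\Phi)=0$.**

By Lemma 8(iii), $\Phi=g\Psi^2$, where $\Psi$ has coprime entries. Let $H=\deg g\le D$.

At least $q-H$ lines $\ell\in\mathcal A$ do not divide $g$. For each of them, $\ell^3\mid(\ell^{[q/2]}(\Psi))^2$, and so $\ell^2\mid\ell^{[q/2]}(\Psi)$. By Lemma 8(i), $\omega_u^{q/2}(\Psi)$ is divisible by a form of degree $2(q-H)$. Its own degree is $q/2+D-H-1$, which is smaller because $D+H<3q/2$. Hence $\omega^{q/2}(\Psi)=0$.

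Since $\deg\Psi<q/2$, Lemma 8(iii) applies again and gives $\Phi=g\,\Xi^4$. Let $g_1$ be the product of the lines $\ell\in\mathcal A$ with $\ell^3\mid g$. Every other line $\ell$ divides $\ell^{[q/4]}(\Xi)$. So $g_1\Xi$ is a $(q/4,1)$-section, of degree at most
$$\frac H3+\frac{D-H}4\le \frac D3<\frac q4 .$$

**Step 3: the case $\omega^q(\Phi)\ne0$.**

Put
$$\Gamma=X_0^q\Phi_1\Phi_2+X_1^q\Phi_0\Phi_2+X_2^q\Phi_0\Phi_1,$$
so that $\omega_u^q(\Phi)=\partial_u\Gamma$. The form $\Gamma$ has even degree $q+2D$, so each of its monomials has zero or two odd exponents. We can therefore write
$$\Gamma=\Gamma_*^2+X_1X_2\Gamma_0^2+X_0X_2\Gamma_1^2+X_0X_1\Gamma_2^2 .$$
With $\Theta=(\Gamma_0^2,\Gamma_1^2,\Gamma_2^2)$, differentiation gives
$$\omega_u^q(\Phi)=\det(u,X,\Theta),\qquad \partial_v\,\omega_u^q(\Phi)=\det(u,v,\Theta).\tag{8}$$
In particular, $\Theta\ne0$.

Let $\Lambda=\prod_{\ell\in\mathcal A}\ell$. By Lemma 8(i), $\Lambda^2$ divides every $\omega_u^q(\Phi)$, and hence also its derivatives. By (8), $\Theta=\Lambda^2\Psi^2$ for a nonzero triple $\Psi$ with
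$$\deg\Psi=D-\frac q2-1<\frac q4 .$$

Let $\ell\in\mathcal A$, and let $u,v$ be a basis of $\ker\ell$. By Lemma 8(ii), $\ell^3$ divides $\omega_u^q(\Phi)$. Since $\partial_v\ell=0$, it also divides $\partial_v\omega_u^q(\Phi)$. By (8), this derivative is a nonzero constant multiple of
$$\ell^{[q]}(\Theta)=\Lambda^2\big(\ell^{[q/2]}(\Psi)\big)^2 .$$
So $\ell\mid\ell^{[q/2]}(\Psi)$. Thus $\Psi$ is a $(q/2,1)$-section.

For $(\sigma,\nu)=(q/2,1)$ we have $a_P\ge2$ at every vertex. Indeed, suppose that $(A,B)\in M_P$ is a pair of linear forms. Squaring the four conditions shows that the cubic form $yA^2+xB^2$ vanishes on four lines through the origin. So it is zero, which forces $A=B=0$.

Hence, at $P=(0:0:1)$ and with $\sigma=q/2$, the forms
$$A=X_2^{\sigma}\Psi_0+X_0^{\sigma}\Psi_2,\qquad B=X_2^{\sigma}\Psi_1+X_1^{\sigma}\Psi_2$$
vanish to order at least $2$. They satisfy $\partial_u(AB)=X_2^\sigma\,\omega_u^\sigma(\Psi)$. So $\omega_u^{q/2}(\Psi)$ vanishes to order at least $3$ at every vertex.

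The degree of this form is $q/2+2\deg\Psi-1<q-1=3N$. It therefore vanishes on each of the $q$ lines. Since its degree is less than $q$, it is zero.

By Lemma 8(iii), $\Psi=g\,\Xi^2$. Every $\ell\in\mathcal A$ divides $g\,(\ell^{[q/4]}(\Xi))^2$, and so divides $g\,\ell^{[q/4]}(\Xi)$. Thus $g\,\Xi$ is a $(q/4,1)$-section of degree at most $\deg\Psi<q/4$. ∎

## 6. Proof of Theorem 3

Take $\sigma=q/Q$ and $\nu=1$. Let $k$ be the least degree of a $(\sigma,1)$-section, and put $K=k+\sigma$. By Proposition 7 and (6), $k<\sigma<N$. So case (ii) of Lemma 6 does not occur, and
$$\sum_{P\in\ell}(a_P-1)\le K-N\qquad\text{for every }\ell\in\mathcal A.\tag{9}$$
Summing over the lines gives $\sum_Pa_P\le\sigma K$.

For every integer $a$ we have $(a-1)(a-2)\geq0$, that is, $a(Q-a)\le(Q-3)a+2$. So (7) yields
$$qK-K^2+\sigma k\le(Q-3)\sigma K+2\sigma N .$$
Since $q=Q\sigma$ and $K=k+\sigma$, this simplifies to
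$$K-N\le\frac{k^2}{2\sigma}.\tag{10}$$

By (6), $K-N>k-\sigma/3$. So $\xi=k/\sigma$ satisfies $\xi(2-\xi)<2/3$. As $\xi<1$, this forces $\xi<1/2$, and then (10) gives $K-N<\sigma/8$. By (9), each line contains fewer than $\sigma/8=q/(8Q)$ vertices with $a_P\ge2$.

It remains to show that a vertex with $a_P=1$ is not bad. Let $(A,B)\in M_P$ be a nonzero pair of linear forms. Then $y^\sigma A+x^\sigma B$ vanishes on the $Q$ lines through $P$.

If $A$ and $B$ were linearly dependent, this form would be a nonzero linear form times the $\sigma$-th power of another. It would then vanish on at most two lines. So $(x:y)\mapsto(A:B)$ is a projectivity, and it agrees with $(x:y)\mapsto(x^\sigma:y^\sigma)$ on the $Q$ directions.

The cross-ratio $\lambda\in\mathbb F_q$ of any four of these directions therefore satisfies $\lambda=\lambda^{q/Q}$. Raising to the power $Q$ gives $\lambda^Q=\lambda$, so $P$ is not bad. ∎

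This proves Theorem 3, and with it Theorems 2 and 1.
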